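\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}

\title{The standard lens is the only stable lens:\\ rigidity of stable clusters with infinite chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of $\R^n$ into $N$ bounded chambers and $M\ge2$ chambers of infinite volume which are stable, but not necessarily minimizing. Suppose that $N+M\le n+2$ and that the infinite chambers approach a simplicial cone at a specified rate. We prove that every interface is spherical or flat, that every chamber is connected, and that the cluster is standard if all of its chambers touch one another. The surface tensions may be the edge lengths of any simplex. The rate is automatic for a single planar end. Thus, in every dimension and for all tensions obeying the strict triangle inequalities, the lens is the only stable way to attach one bubble to an asymptotically planar film. The proof uses variations with values in a Clifford module. We close with some conjectures.
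\end{abstract}

\section{Introduction}

Alama, Bronsard and Vriend \cite{ABV} introduced the $(N,M)$-partitioning problem, in which $N$ chambers have prescribed finite volume and $M$ have infinite volume. They proved that the lens is the only locally minimizing $(1,2)$-cluster in the plane. They also proposed the \emph{peanut} and the \emph{tailor's chalk} as the minimizers of types $(2,2)$ and $(1,3)$.

Novaga, Paolini and Tortorelli \cite{NPT1} settled those planar conjectures, and showed that limits of minimizing clusters are locally minimizing. Bronsard and Novack \cite{BN} proved uniqueness of the lens for $n\le7$, and for all $n$ under planar growth at infinity. They allow unequal surface tensions, but their uniqueness theorem requires the two faces of the bubble to have the same tension. For $n\geq 8$ some hypothesis at infinity is needed, since there are minimizers asymptotic to singular cones \cite{BNNS,NPT2,NNS}. For $M=1$, Sullivan's conjecture that standard clusters minimize when $N\le n+1$ was proved for $N\le\min\{4,n\}$ by Milman and Neeman \cite{MN}, and in full in the recent preprints \cite{LWXZ,Wang,Xu}.

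These uniqueness theorems compare a cluster with distant competitors. A physical film, or an attracting equilibrium of a flow, need only be \emph{stable}: its second variation is nonnegative under the volume constraints. Barbosa and do Carmo \cite{BdC} showed that a stable single bubble is round, and Morgan and Wichiramala \cite{MW} classified stable planar double bubbles. Milman and Xu \cite{MX} proved that, for equal tensions and $n\ge3$, all standard partitions are stable, including those with several infinite chambers. Here we prove a converse for $M\ge2$, in the whole range $N+M\le n+2$ where standard partitions exist.

\subsection*{Clusters}

Fix $n\ge2$, $N\ge1$, $M\ge2$, and put $m=n-1$. The indices $i\le N$ are called \emph{proper} and the indices $N<i\le N+M$ \emph{improper}. The \emph{surface tensions} are
\[
c_{ij}=|\alpha_i-\alpha_j|,
\]
where $\alpha_1,\dots,\alpha_{N+M}$ are affinely independent points of a Euclidean space. A regular simplex gives ordinary perimeter. With three chambers, any tensions obeying the strict triangle inequalities are allowed.

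\begin{defn}
A \emph{regular $(N,M)$-cluster} $\X$ is a family of disjoint nonempty open sets $\X(i)\subset\R^n$, bounded for proper $i$ and of infinite volume for improper $i$. The complement $\Sigma$ of their union is assumed to be a disjoint union $\Sigma^{\rm reg}\cup Y\cup Z$ with the following properties.
\begin{enumerate}
\item[(i)] Near a point of $\Sigma^{\rm reg}$, $\Sigma$ is a smooth hypersurface separating two different chambers. The part separating $\X(i)$ from $\X(j)$ is the \emph{interface} $\Sigma_{ij}$.
\item[(ii)] Near a point of $Y$, $\Sigma$ consists of three smooth hypersurfaces with common boundary $Y$, meeting transversally and separating three different chambers.
\item[(iii)] $Z$ is closed and has locally finite $\Haus^{n-3}$ measure. It is empty if $n=2$.
\item[(iv)] $\Haus^m(\Sigma\cap B_r(x))\le Cr^m$ for $r\le1$, locally uniformly in $x$.
\end{enumerate}
\end{defn}

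For equal tensions, this is the structure of local minimizers \cite{Taylor,CES}; see also \cite{MN}.

On $\Sigma_{ij}$, let $\nn_{ij}$ be the unit normal pointing from $\X(i)$ into $\X(j)$. Let $\II_{ij}=D\nn_{ij}$, with trace-free part $\II^\circ_{ij}$, and let $\nu_{ij}$ be the outward conormal along $Y$. The operators $\nabla$ and $\Delta$ are tangential, and $L=\Delta+|\II|^2$. We drop the indices when possible and write
\[
\int_\Sigma F=\sum_{i<j}c_{ij}\int_{\Sigma_{ij}}F\,d\Haus^m .
\]
Along $Y$, a sum $\sum_{\rm cyc}$ runs over the three ordered pairs $ij$, $jl$, $li$ that meet there.

\begin{defn}
$\X$ is \emph{stationary} if there are numbers $\kappa_i$, zero for improper $i$, such that
\[
\operatorname{tr}\II_{ij}=mk_{ij},\quad k_{ij}:=\frac{\kappa_i-\kappa_j}{c_{ij}},
\qquad\text{and}\qquad \sum_{\rm cyc}c_{ij}\nn_{ij}=0\ \text{ on }Y.
\]
The last condition is equivalent to $\sum_{\rm cyc}c_{ij}\nu_{ij}=0$.
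\end{defn}

Along $Y$ the sum $\sum_{\rm cyc}c_{ij}\II_{ij}$ vanishes on $TY$, and $\sum_{\rm cyc}c_{ij}k_{ij}=0$. Therefore $\sum_{\rm cyc}c_{ij}\II_{ij}(\nu_{ij},\nu_{ij})=0$. So there is a unique vector $h$ normal to $Y$ with $h\cdot\nn_{ij}=\II_{ij}(\nu_{ij},\nu_{ij})$ for all three sheets.

\begin{defn}
A \emph{variation} is a family of functions $u_{ij}=-u_{ji}$ on the interfaces, Lipschitz up to $Y$, with compact support disjoint from $Z$, and with $\sum_{\rm cyc}c_{ij}u_{ij}=0$ on $Y$. Its volume change $\delta(u)\in\R^N$ has components $\delta_i(u)=\sum_j\int_{\Sigma_{ij}}u_{ij}\,d\Haus^m$. Its second variation is
\[
Q(u)=\int_\Sigma\big(|\nabla u|^2-|\II|^2u^2\big)-\int_Y\sum_{\rm cyc}c_{ij}\,(h\cdot\nu_{ij})\,u_{ij}^2 .
\]
A stationary regular cluster is \emph{stable} if $Q(u)\ge0$ whenever $\delta(u)=0$. Its \emph{index} $\ind\X$ is the largest dimension of a space of variations on which $Q$ is negative definite.
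\end{defn}

For equal tensions, $Q$ is the form used in \cite{HMRR,MN}. If $\X$ is stable, then $\delta$ is injective on any space where $Q$ is negative definite. Hence
\begin{equation}\label{upper}
\X\text{ stable}\quad\Longrightarrow\quad\ind\X\le N .
\end{equation}

Suppose $M\le n+1$. Translate the $\alpha_i$ so that $\alpha_{N+1}=0$. The improper $\alpha_i$ then span a space $E_0$ of dimension $M-1$, which we identify with a subspace of $\R^n$. The \emph{simplicial cone} $\K$ is the $(0,M)$-cluster with chambers
\[
\K(i)=\{x:\ \alpha_i\cdot x>\alpha_j\cdot x\text{ for every improper }j\ne i\}.
\]
Its normals are $a_{ij}=(\alpha_j-\alpha_i)/c_{ij}$. Its boundary is a hyperplane if $M=2$, and three half-hyperplanes if $M=3$.

\begin{defn}\label{enddef}
$\X$ has a \emph{simplicial end} if, after a rigid motion, its improper chambers agree outside a bounded set with the sets $\Phi(\K(i))$. Here $\Phi$ is a $C^1$ diffeomorphism of $\R^n$, and we require
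\[
|\Phi(x)-x|+|x|\,|D\Phi(x)-I|=o(|x|^{2-n}),\qquad
\lim_{R\to\infty}R\int_{\Sigma\cap (B_{2R}\setminus B_R)}|\II|=0 .
\]
\end{defn}

By Lemma~\ref{ends}, these rates are automatic for planar ends and for planar networks.

\subsection*{The Main Result}

Let $\mathcal P$ be the space of polynomials $p=\frac\kappa2|x|^2+b\cdot x+s$, with the Lorentzian form $[p,p]=|b|^2-2\kappa s$.

\begin{defn}
$\X$ is \emph{standard} if there are $P_i\in\mathcal P$ with $[P_i-P_j,P_i-P_j]=c_{ij}^2$ such that, up to null sets, $\X(i)=\{P_i>P_j\text{ for all }j\ne i\}$.
\end{defn}

Standard clusters are the stereographic images of the partition of $S^n$ by the normal cones of the simplex. For equal tensions, the types $(1,2)$, $(2,2)$ and $(1,3)$ are the lens, the peanut and the tailor's chalk. For general tensions, the type $(1,2)$ is the weighted lens of \cite{BN}, which its volume determines up to a rigid motion.

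\begin{thm}[Main Result]\label{main}
Let $M\ge2$ and $N+M\le n+2$. Let $\X$ be a stable regular $(N,M)$-cluster in $\R^n$ with a simplicial end. Then:
\begin{enumerate}
\item[(a)] each interface $\Sigma_{ij}$ lies on a single sphere or hyperplane;
\item[(b)] each chamber is connected;
\item[(c)] if every $\Sigma_{ij}$ is nonempty, then $\X$ is standard.
\end{enumerate}
\end{thm}

\begin{cor}\label{lens}
Let $n\ge2$, and let $c_{12},c_{13},c_{23}$ obey the strict triangle inequalities. Let $\X$ be a stable regular $(1,2)$-cluster whose boundary, outside a bounded set, is a graph of bounded slope over an exterior domain in a hyperplane. Then $\X$ is the standard weighted lens, or a ball lying on one side of a hyperplane.
\end{cor}

The bound $N+M\le n+2$ comes from the following estimate, which holds for every $N$.

\begin{thm}\label{index}
Let $\X$ be a stationary regular $(N,M)$-cluster with a simplicial end. If $\II^\circ$ does not vanish identically, then $\ind\X\ge n-M+3$.
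\end{thm}

We do not prove regularity for unequal tensions. For $M\ge3$ and $n\ge3$, we do not derive the rates in Definition~\ref{enddef} from a qualitative condition. Both are hypotheses of the theorem.

Our starting point is a computation of Milman and Neeman \cite{MN} for bounded clusters. They multiply an affine function by constants attached to the chambers. Averaging over the constants cancels the integral over $Y$, and a mirror symmetry of the cluster supplies the volume constraints. We have no symmetry, and these variations grow at infinity. We therefore let the constants act on a Clifford module. This reduces the volume constraints to a dimension count. It also allows a single conformal field to cancel the growth on all the unbounded interfaces at once.

Section 2 constructs these variations. Section 3 proves the theorems, and Section 4 lists some conjectures.

\section{A Second Variation Estimate}

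In this section $\X$ is stationary and regular. We begin with a standard capacity argument.

\begin{lem}\label{cut}
For $R,\eps>0$ there is a Lipschitz function $\zeta:\R^n\to[0,1]$ that vanishes near $Z\cap\overline{B_R}$, equals $1$ outside the $\eps$-neighbourhood of $Z$, and satisfies $\int_\Sigma|\nabla\zeta|^2<\eps$.
\end{lem}

\begin{proof}
Cover $Z\cap\overline{B_R}$ by finitely many arbitrarily small balls centred on it, with $\sum r_i^{n-3}\le C$. The maximum $\eta$ of the associated bump functions equals $1$ near $Z\cap\overline{B_R}$. By (iv), $\int_\Sigma|\nabla\eta|^2\le C'$. Choose such functions $\eta_1,\dots,\eta_J$, each supported where the previous one equals $1$. Then $\zeta=1-J^{-1}\sum\eta_l$ has energy at most $C'/J$.
\end{proof}

We write $\zeta\to1$ for a sequence of these cutoffs with $\eps\to0$. Apply the divergence theorem to $\zeta W$, on the interfaces and on the chambers, and let $\zeta\to1$. For every compactly supported smooth field $W$ this gives
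\begin{equation}\label{first}
\int_\Sigma\Div_\Sigma W=m\int_\Sigma k\,W\cdot\nn=m\sum_i\kappa_i\int_{\X(i)}\Div W .
\end{equation}

\begin{lem}\label{ends}
$\X$ has a simplicial end in each of the following cases.
\begin{enumerate}
\item[(a)] $M=2$, and outside a bounded set $\Sigma$ is a graph of bounded slope over an exterior domain in a hyperplane.
\item[(b)] $n=2$, $M\le3$, and outside a bounded set $\Sigma$ consists of $M$ rays.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{first}, the flux of every Killing field through a large cross-section of $\Sigma$ vanishes. Let $n=2$, so that the unbounded interfaces are rays. Translations show that the rays have the directions of those of $\K$. Rotations show that their lines have a common point. So we may take $\Phi=\mathrm{id}$.

Now consider (a) with $n\ge3$. The end is a minimal graph. By \cite{Bers,Schoen}, in suitable coordinates $(y,z)\in\R^m\times\R$ it is given by
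\[
z=g(y)=g_0+g_1\Gamma(y)+\frac{v\cdot y}{|y|^m}+O(|y|^{-m}).
\]
Here $\Gamma=\log|y|$ if $m=2$, and $\Gamma=|y|^{2-m}$ if $m\ge3$. Interior elliptic estimates allow this expansion to be differentiated.

The flux of $e_z$ is a nonzero multiple of $g_1$, so $g_1=0$. Translate so that $g_0=0$. The flux of the rotation $y_le_z-ze_l$ is a nonzero multiple of
\[
\lim_{R\to\infty}\int_{|y|=R}\big(y_l\,\partial_rg-g\,y_l/R\big)=-|S^{m-1}|\,v_l ,
\]
so $v=0$. Hence $D^lg=O(|y|^{-m-l})$ for $l=0,1,2$. These rates are faster than those in Definition~\ref{enddef}. For $\Phi$ we take the vertical displacement by $g$, cut off away from the hyperplane.
\end{proof}

\begin{lem}\label{conf}
Let $X$ be an affine vector field with $DX+DX^T=2\psi I$, where $\psi\in\R$. Put $\varphi=X\cdot\nn$. Then $L\varphi=mk\psi$, and $Q(u,\varphi)=-\int_\Sigma u\,L\varphi$ for every variation $u$.
\end{lem}

\begin{proof}
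On a hypersurface of constant mean curvature $mk$, the operator $L$ annihilates the normal part of a Killing field, and $L(x\cdot\nn)=mk$. This gives the first claim.

For the second, integrate by parts. Since $\sum_{\rm cyc}c_{ij}u_{ij}=0$, it suffices to show that $\partial_\nu\varphi-(h\cdot\nu)\varphi$ takes the same value on the three sheets at a point of $Y$. Let $X^\tau$ be the part of $X$ tangent to $Y$. Then
\[
\partial_\nu\varphi-(h\cdot\nu)\varphi
=D_\nu X\cdot\nn+D_{X^\tau}\nn\cdot\nu+\big[(h\cdot\nn)(X\cdot\nu)-(h\cdot\nu)(X\cdot\nn)\big].
\]
The three frames $(\nu,\nn)$ of the normal plane differ by rotations through constant angles. None of the three terms on the right changes under such a rotation.
\end{proof}

\subsection*{The test functions}

From now on, $\X$ has a simplicial end. Let $E\supset E_0$ be the span of all the $\alpha_i$. Choose a Euclidean space $S$, of some dimension $d$, and a linear map $A:E\to\operatorname{End}(S)$ with
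\[
A(e)^T=-A(e),\qquad A(e)^2=-|e|^2I .
\]
For example, let the Clifford algebra of $E$ act on itself by left multiplication. The maps $A_{ij}=A(\alpha_j-\alpha_i)/c_{ij}$ are orthogonal, and $\sum_{\rm cyc}c_{ij}A_{ij}=0$. We extend $Q$ to $S$-valued variations by summing over components. This multiplies the index by $d$.

Write $x=x'+x''$, with $x'\in E_0$ and $x''\in E_0^\perp\subset\R^n$. Our parameters are triples $\omega=(s,b,\psi)$, where $s,\psi\in S$ and $b:E_0^\perp\to S$ is linear. They form a space of dimension $(n-M+3)d$. Given $\omega$, define an $S$-valued affine function $\ell$ and an $S$-valued affine vector field $X$ by
\begin{align*}
\ell(x)&=s+b(x'')-A(x')\psi,\\
X(x)\cdot e&=-A(e')\ell(x)+A(x')b(e'')+(x\cdot e+x'\cdot e')\psi .
\end{align*}
The part of $X(x)\cdot e$ that is bilinear in $(x,e)$ equals $|x|^2\psi$ when $e=x$. So Lemma~\ref{conf} applies to each component of $X$. Set
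\[
u=A_{ij}\ell,\qquad \varphi=X\cdot\nn,\qquad f_\omega=u+\varphi,\qquad
\mathcal R_\omega=k\ell-\partial_\nn\ell+A_{ij}^T\psi .
\]
Both $u$ and $\varphi$ satisfy the junction condition on $Y$.

If $i$ and $j$ are improper and $a=a_{ij}$, then $A_{ij}=A(a)$ and $X\cdot a=-A(a)\ell+2(x\cdot a)\psi$. Hence
\begin{equation}\label{far}
f_\omega=X\cdot(\nn-a)+2(x\cdot a)\psi\qquad\text{on }\Sigma_{ij}.
\end{equation}
Also $\partial_a\ell=A_{ij}^T\psi$. In particular, both $f_\omega$ and $\mathcal R_\omega$ vanish on the cone $\K$.

Fix a smooth function $0\le\theta\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\theta_R(x)=\theta(x/R)$.

\begin{lem}\label{balance}
Let $\tau=|D\ell|^2+n|\psi|^2$. As $R\to\infty$,
\[
\int_\Sigma\theta_R^2\,|\partial_\nn\ell-A_{ij}^T\psi|^2=\tau\sum_{i\le N}\kappa_i|\X(i)|+o(1)|\omega|^2 .
\]
Moreover,
\[
\int_\Sigma k\big(\ip{\ell}{\partial_\nn\ell}+\ip{\varphi}{\psi}\big)=\tau\sum_{i\le N}\kappa_i|\X(i)| .
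\]
\end{lem}

\begin{proof}
The field $\frac12D|\ell|^2+\ip X\psi$ has divergence $\tau$. So the second identity follows from \eqref{first}.

For the first, let $B=D\ell^TD\ell+|\psi|^2I$, a symmetric matrix of trace $\tau$. Define $y_i\in\R^n$ by $y_i\cdot e=\ip{A(\alpha_i)\partial_e\ell}{\psi}$. Since $A_{ij}$ is orthogonal,
\[
|\partial_\nn\ell-A_{ij}^T\psi|^2=B\nn\cdot\nn-2c_{ij}^{-1}(y_j-y_i)\cdot\nn .
\]
The field $W=\frac\tau mx-Bx$ satisfies $\Div_\Sigma W=B\nn\cdot\nn$ and $\Div W=\tau/m$. Apply \eqref{first} to $\theta_R^2W$, and apply the divergence theorem on $\X(i)$ to $\theta_R^2y_i$. For large $R$ we obtain
\[
\int_\Sigma\theta_R^2|\partial_\nn\ell-A_{ij}^T\psi|^2=\tau\sum_{i\le N}\kappa_i|\X(i)|+J_R(\X),
\]
where
\[
J_R(\X)=-\int_\Sigma\nabla\theta_R^2\cdot W+2\sum_i\int_{\X(i)}y_i\cdot D\theta_R^2 .
\]

The same computation applies to $\K$. There the left side vanishes and there are no proper chambers, so $J_R(\K)=0$. Finally, $J_R$ only involves the annulus $B_{2R}\setminus B_R$. Changing variables by $\Phi$ gives
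\[
|J_R(\X)-J_R(\K)|\le C|\omega|^2R^m\sup_{R/2\le|x|\le3R}\big(R^{-1}|\Phi(x)-x|+|D\Phi(x)-I|\big)=o(1)|\omega|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{estimate}
Let $G\subset\Sigma^{\rm reg}$ be compact and let $\eps>0$. There is a compactly supported Lipschitz function $\chi$, vanishing near $Z$, such that for all $\omega$
\[
Q(\chi f_\omega)\le-\int_G\Big(\tfrac12|\II^\circ|^2|\ell|^2+m|\mathcal R_\omega|^2\Big)+\eps|\omega|^2 .
\]
\end{prop}

\begin{proof}
Take $\chi=\theta_R\zeta$, with $\zeta$ given by Lemma~\ref{cut} for the ball $B_{2R}$. Write $f=f_\omega$.

On all three sheets at a junction we have $|u|=|\ell|$. Since $\sum_{\rm cyc}c_{ij}\nu_{ij}=0$, the integral over $Y$ in $Q(\chi u)$ vanishes. For the same reason, so does the boundary term when we integrate by parts. Thus
\[
Q(\chi u)=\int_\Sigma|\nabla\chi|^2|\ell|^2-\chi^2\ip{\ell}{L\ell}.
\]
Apply Lemma~\ref{conf} to the variations $\chi^2\varphi$ and $\chi^2u$. This gives
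\begin{align*}
Q(\chi\varphi)&=\int_\Sigma|\nabla\chi|^2|\varphi|^2-\chi^2\ip{\varphi}{L\varphi},\\
Q(\chi u,\chi\varphi)&=\int_\Sigma|\nabla\chi|^2\ip u\varphi-\chi^2\ip{u}{L\varphi}+\tfrac12\nabla\chi^2\cdot\Xi ,
\end{align*}
where
\[
\Xi=\ip{\varphi}{\nabla u}-\ip{u}{\nabla\varphi}=\ip{f}{\nabla u}-\ip{u}{\nabla f}.
\]
We have $L\ell=-mk\,\partial_\nn\ell+(|\II^\circ|^2+mk^2)\ell$ and $L\varphi=mk\psi$. Also,
\[
|\mathcal R_\omega|^2=k^2|\ell|^2-2k\ip{\ell}{\partial_\nn\ell}+2k\ip{u}{\psi}+|\partial_\nn\ell-A_{ij}^T\psi|^2 .
\]
Adding the three contributions, we find
\begin{align}
Q(\chi f)={}&-\int_\Sigma\chi^2\big(|\II^\circ|^2|\ell|^2+m|\mathcal R_\omega|^2\big)
+\int_\Sigma\big(|\nabla\chi|^2|f|^2+\nabla\chi^2\cdot\Xi\big)\notag\\
&+m\int_\Sigma\chi^2\Big(|\partial_\nn\ell-A_{ij}^T\psi|^2-k\ip{\ell}{\partial_\nn\ell}-k\ip{\varphi}{\psi}\Big).\label{identity}
\end{align}

The last integrand is bounded on $B_{2R}$. Letting $\zeta\to1$ and using Lemma~\ref{balance}, the second line of \eqref{identity} becomes $o(1)|\omega|^2$ as $R\to\infty$. It remains to bound the terms in which $\chi$ is differentiated.

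On $B_{2R}\setminus B_R$, formula \eqref{far} and Definition~\ref{enddef} give
\[
|f|=o(R^{2-n})|\omega|,\qquad|\nabla f|\le\big(o(R^{1-n})+CR|\II|\big)|\omega| .
\]
There we also have $|u|\le CR|\omega|$, $|\nabla u|\le C|\omega|$ and $|\nabla\theta_R|\le C/R$, and the area is $O(R^{n-1})$. So the terms containing $\nabla\theta_R$ are $o(1)|\omega|^2$, uniformly in $\zeta$.

Fix $R$ so large that these errors are small and $G\subset B_R$. On $B_{2R}$ we have $|\nabla\varphi|\le C_R|\omega|(1+|\II^\circ|)$. By Young's inequality, the terms containing $\nabla\zeta$ are at most
\[
\tfrac12\int_\Sigma\chi^2|\II^\circ|^2|\ell|^2+C_R|\omega|^2\int_{\Sigma\cap B_{2R}}\big(|\nabla\zeta|^2+|\nabla\zeta|\big).
\]
The first term is absorbed by the first integral in \eqref{identity}. The second tends to zero as $\zeta\to1$. Eventually $\chi=1$ on $G$, which proves the proposition.
\end{proof}

Let $\Nul$ be the linear space of parameters $\omega$ for which $|\II^\circ||\ell|$ and $\mathcal R_\omega$ both vanish on $\Sigma^{\rm reg}$.

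\begin{cor}\label{count}
$\ind\X\ge n-M+3-d^{-1}\dim\Nul$.
\end{cor}

\begin{proof}
Let $\mathcal W$ be a complement of $\Nul$. The integral over $G$ in Proposition~\ref{estimate} is a nonnegative quadratic form in $\omega$, and it increases with $G$. Since $\mathcal W$ has finite dimension, this form is positive definite on $\mathcal W$ for some $G$. For small $\eps$ we then have $Q(\chi f_\omega)<0$ for all nonzero $\omega\in\mathcal W$. Hence $d\cdot\ind\X\ge\dim\mathcal W$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Sphericity of the interfaces}

\begin{proof}[Proof of Theorem \ref{index}]
Suppose that $0\ne\omega\in\Nul$. Since $E_0\ne0$, the function $\ell$ is not identically zero, so its zero set lies in a hyperplane. If $\II^\circ\ne0$ at some point, then $\ell$ vanishes on a neighbourhood of that point in $\Sigma^{\rm reg}$. That neighbourhood is then flat, a contradiction. So if $\II^\circ$ does not vanish identically, $\Nul=0$, and Corollary~\ref{count} gives the theorem.
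\end{proof}

Now let $\X$ be as in Theorem~\ref{main}. By \eqref{upper}, $\ind\X\le N\le n-M+2$. Theorem~\ref{index} therefore gives $\II=kI$ on $\Sigma^{\rm reg}$.

\subsection*{Connectedness of the chambers}

Suppose that some chamber $\X(i)$ is disconnected. Each improper chamber has exactly one unbounded component, so $\X(i)$ has a bounded component. Declare this component to be a new proper chamber, with the same value $\kappa_i$. To obtain its vertex, rotate $\alpha_i$ about the affine hull of the other vertices into a new dimension. This leaves the tension on every interface unchanged.

The result is a stationary regular $(N+1,M)$-cluster $\X'$. It has the same $\Sigma$, the same form $Q$ and the same index as $\X$. Its space $E$ has dimension $N+M$. We apply Section 2 to $\X'$, but $\delta$ continues to denote the volume changes of the $N$ original proper chambers.

Let $\Nul_0$ be the space of real affine functions $\lambda$ of $x''$ that satisfy $\partial_\nn\lambda=k\lambda$ on $\Sigma^{\rm reg}$. Put $p=\dim\Nul_0$. The elements of $\Nul$ with $\psi=0$ form the space $S\otimes\Nul_0$.

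The set $Y\cup Z$ is closed and $\Haus^{n-1}$-null, so its complement is connected. Hence any two chambers are joined by a chain of nonempty interfaces. We reach a contradiction through four claims.

\begin{enumerate}
\item \emph{Every element of $\Nul$ has $\psi=0$.}

Suppose that $\omega\in\Nul$ has $\psi\ne0$. At a point $x\in\Sigma_{ij}$, consider the functional $\Lambda(\lambda)=k\lambda(x)-\partial_\nn\lambda$ on affine functions. The equation $\mathcal R_\omega=0$ reads
\[
A_{ij}\psi=\Lambda\big(s+b(x'')\big)-A\big(\Lambda(x')\big)\psi .
\]
The affine functions of $x''$ form a space of dimension $n-M+2$, and $\Lambda$ annihilates $\Nul_0$. So, as $x$ varies, the first term on the right stays in a subspace of dimension at most $n-M+2-p$. The second term stays in $A(E_0)\psi$, which has dimension $M-1$.

The vectors $\alpha_j-\alpha_i$ of the nonempty interfaces span $E$, and $e\mapsto A(e)\psi$ is injective. Therefore $N+M\le n+1-p$. On the other hand, $\dim\Nul\le(p+1)d$, so Corollary~\ref{count} gives
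\[
\ind\X\ge n-M+2-p\ge N+1 .
\]
This contradicts \eqref{upper}.

\item \emph{In suitable coordinates $x_1\in\Nul_0$, and}
\begin{equation}\label{lower}
\ind\X\ge n-M+3-p .
\end{equation}

Inequality \eqref{lower} follows from Claim 1 and Corollary~\ref{count}. Together with \eqref{upper}, it forces $p\ge1$. If $\Nul_0$ contained a nonzero constant, then $k$ and all the $\kappa_i$ would vanish. Lemma~\ref{balance} would then give $\mathcal R_\omega=0$ for every $\omega$, contrary to Claim 1. So $\Nul_0$ contains a nonconstant function, which we take to be $x_1$.

We record the consequences. We have $e_1\cdot\nn=kx_1$, and therefore $Lx_1=0$. Along $Y$, the vector $e_1-x_1h$ is orthogonal to all three normals. It is thus tangent to $Y$, and $\partial_\nu x_1=(h\cdot\nu)x_1$. Both $\Sigma^{\rm reg}$ and $Y$ meet the hyperplane $\Pi=\{x_1=0\}$ orthogonally.

For $\beta\in\R^{N+1}$, extended by zero to the improper indices, put
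\[
u_\beta=c_{ij}^{-1}(\beta_i-\beta_j)|x_1|\qquad\text{on }\Sigma_{ij}.
\]
This function has bounded support and satisfies the junction condition. Replacing $|x_1|$ by $x_1$ does not change $Q(\zeta u_\beta)$. Integration by parts therefore gives
\begin{equation}\label{null}
Q(\zeta u_\beta)=\int_\Sigma|\nabla\zeta|^2u_\beta^2=o(1)|\beta|^2\qquad\text{as }\zeta\to1 .
\end{equation}

\item \emph{Some proper chamber $\Omega$ of $\X'$ is disjoint from $\Pi$.}

We adapt the connectedness argument of \cite{MN}. Suppose that all the proper chambers meet $\Pi$. The closed set $\Pi\cap(Y\cup Z)$ is $\Haus^{n-2}$-null, so it does not disconnect $\Pi$. Moreover, $\Pi$ meets an improper chamber. Hence, for each $\beta\ne0$, some interface with $\beta_i\ne\beta_j$ meets $\Pi$.

Choose smooth functions $\eta_{ij}=\eta_{ji}\ge0$ with compact support in $\Sigma_{ij}$. Take $\eta_{ij}$ positive at some point of $\Pi$ whenever $\Sigma_{ij}$ meets $\Pi$. Put $g_\beta=c_{ij}^{-1}(\beta_i-\beta_j)\eta_{ij}$. Once $\zeta=1$ near these supports, the corner of $|x_1|$ gives
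\[
Q(\zeta u_\beta,g_\beta)=-2\sum_{i<j}\frac{(\beta_i-\beta_j)^2}{c_{ij}}\int_{\Sigma_{ij}\cap\Pi}\eta_{ij}\,d\Haus^{n-2}\le-c|\beta|^2
\]
for some $c>0$. By \eqref{null},
\[
Q(\zeta u_\beta+tg_\beta)\le\big(o(1)-2ct+Ct^2\big)|\beta|^2 .
\]
Fix a small $t>0$ and let $\zeta\to1$. We obtain $\ind\X\ge N+1$, contradicting \eqref{upper}.

\item \emph{There is no such chamber $\Omega$.}

Suppose first that $p\ge2$. Since $\Nul_0$ contains no nonzero constant, we may assume that it contains both $x_1$ and $x_2$. The rotation field $x_1e_2-x_2e_1$ is then tangent to $\Sigma^{\rm reg}$. By the divergence theorem, $\Omega$ is invariant under these rotations, up to a null set. Rotate a small ball in $\Omega$ until its centre lies on $\Pi$. Since $\Sigma\cap\Pi$ is $\Haus^{n-1}$-null, $\Omega$ meets $\Pi$, a contradiction.

Thus $p=1$, and \eqref{lower} gives $\ind\X\ge N$. Let $\mathcal V$ be an $N$-dimensional space of variations on which $Q$ is negative definite. By stability, $\delta:\mathcal V\to\R^N$ is an isomorphism.

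Let $w=u_\beta$, where $\beta$ is $1$ on $\Omega$ and $0$ on the other chambers. At a point of $\Pi\cap(\Sigma\setminus Z)$, every adjacent chamber meets $\Pi$. So $x_1\ne0$ on $\partial\Omega\setminus Z$. Consequently $Lw=0$, and $\partial_\nu w=(h\cdot\nu)w$ along $Y$. It follows that $Q(\zeta w,g)=0$ for all $g\in\mathcal V$, once $\zeta=1$ near their supports.

Next, $\delta(w)\ne0$. Indeed, using the outward normal of $\Omega$,
\[
0<|\Omega|=\int_{\partial\Omega}x_1\,e_1\cdot\nn\,d\Haus^m=\int_{\partial\Omega}kx_1^2\,d\Haus^m .
\]
So some part of $\partial\Omega$ has $k\ne0$, and it must border an original proper chamber $\X(l)$. All contributions to $\delta_l(w)$ have one sign: positive if $\Omega\subset\X(l)$, and negative otherwise.

Choose $g_\zeta\in\mathcal V$ with $\delta(g_\zeta)=\delta(\zeta w)$. As $\zeta\to1$, $g_\zeta$ tends to a nonzero element $g$ of $\mathcal V$. By \eqref{null},
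\[
Q(\zeta w-g_\zeta)=Q(\zeta w)+Q(g_\zeta)\longrightarrow Q(g)<0 .
\]
Since $\delta(\zeta w-g_\zeta)=0$, this contradicts stability.
\end{enumerate}

Claims 3 and 4 are incompatible, which proves (b).

\subsection*{Identification of the cluster}

For $x_0\in\Sigma_{ij}$, define
\[
p_{ij}(x)=c_{ij}\Big(\nn_{ij}(x_0)\cdot(x-x_0)+\tfrac12k_{ij}|x-x_0|^2\Big)\in\mathcal P .
\]
Since $\II=kI$, this polynomial is locally independent of $x_0$. It vanishes on the interface near $x_0$, increases in the direction $\nn_{ij}$, and satisfies $[p_{ij},p_{ij}]=c_{ij}^2$. Stationarity gives $\sum_{\rm cyc}p_{ij}=0$ along $Y$.

Near each point of $\R^n\setminus Z$, the $p_{ij}$ are therefore the jumps of a function that is locally constant off $\Sigma$. This function is unique up to an additive constant. Because $\Haus^{n-2}(Z)=0$, the set $\R^n\setminus Z$ is simply connected, so the local functions glue to a global one. By (b), it has a single value $P_i\in\mathcal P$ on each chamber $\X(i)$. Hence $p_{ij}=P_j-P_i$ on all of $\Sigma_{ij}$, and $\Sigma_{ij}\subset\{P_i=P_j\}$. This proves (a).

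Suppose now that all interfaces are nonempty. Then the $P_i-P_1$ have the same positive definite Gram matrix as the $\alpha_i-\alpha_1$. They are therefore orthogonal to a timelike unit vector of $\mathcal P$, which we may write as
\[
V=\frac{|x-x_0|^2+\rho^2}{2\rho},\qquad\rho>0 .
\]
Under the stereographic projection with centre $x_0$ and scale $\rho$, the functions $(P_i-P_1)/V$ become restrictions to $S^n$ of linear functions $l_i$ on $\R^{n+1}$.

Let $U=l_i$ on the cone over the image of $\X(i)$. A generic segment in $\R^{n+1}$ misses the cone over $Y\cup Z$ and the ray through the pole. It also crosses the hyperplanes $\{l_i=l_j\}$ transversally. Along such a segment $U$ is continuous and piecewise linear. Its slope increases at each crossing of an interface, because $P_j-P_i$ increases in the direction $\nn_{ij}$. So $U$ is convex along the segment.

Take segments that start in the cone over $\X(i)$. Convexity gives $U\ge l_i$ almost everywhere. Thus $U=\max_il_i$ almost everywhere, and $\X$ is standard. This proves (c), and with it Theorem~\ref{main}. \qed

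\begin{proof}[Proof of Corollary \ref{lens}]
By Lemma~\ref{ends}, Theorem~\ref{main} applies. The interface $\Sigma_{23}$ is nonempty. If $\Sigma_{12}$ and $\Sigma_{13}$ are both nonempty, then $\X$ is the standard lens.

Otherwise $Y$ is empty. Each nonempty interface is then open and closed in the connected set $\{P_i=P_j\}\setminus Z$. So $\Sigma$ is the union of a sphere and a hyperplane that do not cross.
\end{proof}

\section{Some conjectures}

Table~\ref{table} lists the first cases of Theorem~\ref{main}(c). For equal tensions and $n\ge3$, these clusters are stable by \cite{MX}. Among regular clusters with a simplicial end whose chambers all touch, stability is then equivalent to being standard.

\begin{table}[ht]
\[
\begin{array}{c|ccc}
 & N=1 & N=2 & N=3\\ \hline
M=2 & \text{lens, } n\ge2 & \text{peanut, } n\ge2 & \text{standard, } n\ge3\\
M=3 & \text{tailor's chalk, } n\ge2 & \text{standard, } n\ge3 & \text{standard, } n\ge4\\
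M=4 & \text{standard, } n\ge3 & \text{standard, } n\ge4 & \text{standard, } n\ge5
\end{array}
\]
\caption{Stable regular $(N,M)$-clusters with a simplicial end and all interfaces nonempty.}\label{table}
\end{table}

We conjecture that the rates in Definition~\ref{enddef} hold for every stationary regular cluster whose blow-downs are simplicial cones of multiplicity one. As in Lemma~\ref{ends}, the balance of forces and torques should remove the slowly decaying Jacobi fields.

The proof of Theorem~\ref{index} does not use the affine independence of the $\alpha_i$. If the end is modelled on the normal fan of any $r$-dimensional polytope, with $r\ge1$ and tensions given by distances, the same proof gives $\ind\X\ge n-r+2$ unless $\II^\circ=0$. We conjecture that, for equal tensions and $n\ge4$, the cone over the skeleton of a hypercube with a spherical-faced cubical bubble at its vertex is a locally minimizing $(1,2n)$-cluster.

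Finally, we do not know the smallest value of $N+M$ for which a stable cluster with a simplicial end can have a non-spherical interface. Theorem~\ref{main} shows that it is at least $n+3$.

\begin{thebibliography}{99}
\bibitem{ABV} S. Alama, L. Bronsard and S. Vriend, The standard lens cluster in $\R^2$ uniquely minimizes relative perimeter, arXiv:2307.12200.
\bibitem{BdC} J. L. Barbosa and M. do Carmo, Stability of hypersurfaces with constant mean curvature, Math. Z. 185 (1984).
\bibitem{Bers} L. Bers, Isolated singularities of minimal surfaces, Ann. of Math. 53 (1951).
\bibitem{BNNS} L. Bronsard, R. Neumayer, M. Novack and A. Skorobogatova, On the non-uniqueness of locally minimizing clusters via singular cones, arXiv:2507.13995.
\bibitem{BN} L. Bronsard and M. Novack, An infinite double bubble theorem, arXiv:2401.08063.
\bibitem{CES} M. Colombo, N. Edelen and L. Spolaor, The singular set of minimal surfaces near polyhedral cones, J. Differential Geom. 120 (2022).
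\bibitem{HMRR} M. Hutchings, F. Morgan, M. Ritor\'e and A. Ros, Proof of the double bubble conjecture, Ann. of Math. 155 (2002).
\bibitem{LWXZ} C. Lu, G. Wang, C. Xia and X. Zhang, Spherical and Euclidean multi-bubble problem: critical case, arXiv:2612.11573.
\bibitem{MN} E. Milman and J. Neeman, The structure of isoperimetric bubbles on $\R^n$ and $\mathbb S^n$, Acta Math. 234 (2025).
\bibitem{MX} E. Milman and B. Xu, Standard bubbles (and other M\"obius-flat partitions) on model spaces are stable, arXiv:2504.11185.
\bibitem{MW} F. Morgan and W. Wichiramala, The standard double bubble is the unique stable double bubble in $\R^2$, Proc. Amer. Math. Soc. 130 (2002).
\bibitem{NNS} R. Neumayer, M. Novack and A. Skorobogatova, Minimizing clusters with prescribed asymptotic geometry, arXiv:2606.07468.
\bibitem{NPT1} M. Novaga, E. Paolini and V. M. Tortorelli, Locally isoperimetric partitions, Trans. Amer. Math. Soc. 378 (2025).
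\bibitem{NPT2} M. Novaga, E. Paolini and V. M. Tortorelli, Existence of a non-standard isoperimetric triple partition, arXiv:2507.14112.
\bibitem{Schoen} R. Schoen, Uniqueness, symmetry, and embeddedness of minimal surfaces, J. Differential Geom. 18 (1983).
\bibitem{Taylor} J. E. Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, Ann. of Math. 103 (1976).
\bibitem{Wang} Z. Wang, Sullivan's multi-bubble isoperimetric conjecture and its spherical analogue, arXiv:2612.10723.
\bibitem{Xu} Z.-F. Xu, The critical case of the spherical and Euclidean multi-bubble inequalities, arXiv:2612.13811.
\end{thebibliography}

\end{document}
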